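\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\link}{link}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\tH}{\widetilde H}
\newcommand{\newterm}{\textsf}

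\begin{document}
\title{Topological Koszulity for Arbitrary Category Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Koszulity of the category algebra of an arbitrary graded
category over an arbitrary commutative ring. The criterion consists of a
connectivity bound for spaces of factorizations and a cohomological dimension
bound over the degree zero subcategory. When the latter is a groupoid, the second
bound says that the stabilizer of a morphism of length $n$ has cohomological
dimension less than $n$. This removes the indiscretely based hypothesis from a
theorem of Favero and Layeghi. We also remove the grading, which extends a theorem
of Reiner and Stamate. As an application, we construct affine semigroup rings whose
Koszulity depends on the characteristic, and one which is Koszul over every field
but has a non-shellable interval.
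\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polo \cite{Po} and Woodcock \cite{Wo} proved that the incidence algebra of a finite
graded poset is Koszul exactly when its open intervals are Cohen--Macaulay. Peeva,
Reiner and Sturmfels \cite{PRS} proved the same for graded affine semigroup rings.
These theorems have been extended in two directions. Reiner and Stamate \cite{RS}
removed the grading for a class of reduced incidence algebras. Favero and Layeghi
\cite{FL} kept the grading and asked for a similar classification of Koszul
category algebras. They obtained one over a field for \newterm{indiscretely based}
categories, those whose degree zero subcategory $\cC_0$ is a groupoid with trivial
automorphism groups. Neither result allows an object to have a nontrivial
automorphism.

We answer the question for all graded categories and all coefficient rings. Call a
graded ring $A$ \newterm{Koszul} if the left module $A_0$ has a linear projective
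resolution. This is the definition of \cite{BGS} when $A_0$ is semisimple, and the
one used by Li \cite{Li} when it is not. For a morphism $p$, let $X(p)$ be the
classifying space of the category of factorizations of $p$ into two morphisms of
positive length. Let $\mathcal E_n$ be the category whose objects are the morphisms
$p$ of length $n$, with an arrow $p\to up$ for each composable $u\in\cC_0$. Taking
heads is a functor $h:\mathcal E_n\to\cC_0$.

\begin{thm}\label{thm: intro graded}
Let $\cC$ be any $\mathbb N$-graded category and $R$ any nonzero commutative ring.
Then $R\cC$ is Koszul if and only if the following hold for all $n\ge1$.
\begin{enumerate}
\item $\tH_i(X(p);R)=0$ for all $p$ of length $n$ and all $i<n-2$.
\item $H^i(\mathcal E_n;M\circ h)=0$ for all functors
$M:\cC_0\to R\text{-}\mathrm{Mod}$ and all $i\ge n$.
\end{enumerate}
If $R\cC_0$ is semisimple, then \textup{(2)} always holds.
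\end{thm}

Thus Koszulity in the sense of \cite{BGS} is decided by the spaces $X(p)$ whenever
it is defined. In general the two conditions are independent. The second one is
most transparent for groupoids. Write $l(p)$ for the length of $p$ and
$G_p=\{u\in\Aut(h(p)):up=p\}$ for its stabilizer.

\begin{thm}\label{thm: intro groupoid}
Let $\cC$ be a graded category such that $\cC_0$ is a groupoid. Then $R\cC$ is
Koszul if and only if every morphism $p$ of positive length satisfies
\[
\tH_i(X(p);R)=0\ \text{ for } i<l(p)-2
\qquad\text{and}\qquad \cd_R G_p\le l(p)-1 .
\]
\end{thm}

Woodcock's theory \cite{Wo} assumes that $A$ is projective over $A_0$, and Li
\cite{Li} shows that Koszulity forces this when $A_0$ is a finite dimensional
self-injective algebra. Without such hypotheses, the correct condition turns out to
be $\pd_{A_0}A_n\le n-1$ (Proposition~\ref{prop: algebraic}). This bound is sharp:
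the braided analogue of the category of finite sets and injections is Koszul over
$\mathbb Z$, and $\cd G_p=l(p)-1$ for all of its morphisms of positive length
(Example~\ref{ex: braid}). The choice of space also matters.
Theorem~\ref{thm: intro groupoid} becomes false if $X(p)$ is replaced by the
factorization space of \cite{FL} (Example~\ref{ex: coarse fails}).

Both theorems are cases of Theorem~\ref{thm: main}, which treats the associated
graded ring of an arbitrary multiplicative filtration of a category. The filtration
gives subspaces $X^n(p)\subseteq X(p)$, which play the role of the sequential
layers of an interval in \cite{RS}. The following case applies to every finite
category whose endomorphisms are invertible.

\begin{thm}\label{thm: intro ungraded}
Let $\cC$ be a category whose non-isomorphisms form an ideal $I$ with
$\bigcap_n I^n=\emptyset$, and let $l(p)=\max\{n:p\in I^n\}$. Then the $I$-adic
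associated graded ring of $R\cC$ is Koszul if and only if every $p\in I$ satisfies
\[
\tH_i(X^n(p);R)=0\ \text{ for } i+2<n\le l(p)
\qquad\text{and}\qquad \cd_R G_p\le l(p)-1 .
\]
\end{thm}

In the examples coming from toric geometry, Koszulity is often proved by shelling
the intervals \cite{PRS,FH}. One may hope that, at least for affine semigroups, the
homological condition can be replaced by shellability, or by some other condition
which does not mention the field. We show that it cannot.

\begin{thm}\label{thm: intro toric}
For every finite set $\Pi$ of primes there is a standard graded affine semigroup
$\Lambda$ such that $k\Lambda$ is Koszul if and only if
$\operatorname{char}k\notin\Pi$. There is also one such that $k\Lambda$ is Koszul
for every field $k$, while some open interval of $\Lambda$ is not homotopy
equivalent to a wedge of spheres, and hence is not shellable.
\end{thm}

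For posets such examples are classical, but we know of no earlier ones for affine
semigroups.

Our computation of Tor groups follows the method of Laudal and Sletsj{\o}e
\cite{LS}, developed in \cite{PRS,HRW,RS,FL}, of splitting a bar complex according
to the product of its entries. The filtration by weight is adapted from \cite{RS}.
Closely related spaces occur for families of groups as the splitting complexes of
\cite{He,GKR}, and \cite{GKR} relates their connectivity to Koszul duality.

In \S\ref{sec: main} we prove the general criterion and deduce
Theorems~\ref{thm: intro graded}--\ref{thm: intro ungraded}. In
\S\ref{sec: automorphisms} we compare it with \cite{FL} and \cite{RS} and give
examples showing that it is sharp. Theorem~\ref{thm: intro toric} is proved in
\S\ref{sec: toric}.

\subsection{Notations and Conventions}
\begin{itemize}
\item We fix a nonzero commutative ring $R$ and write $k$ for a field. Homology has
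coefficients in $R$ unless stated otherwise, and $\tH_{-1}(\emptyset)=R$.
\item Categories are assumed small. We write $gf$ for $g\circ f$ and $h(p)$ for the
head (target) of $p$.
\item An \newterm{ideal} of a category is a set of morphisms closed under
composition with arbitrary morphisms on either side.
\item Our rings have a complete set of orthogonal idempotents $\Id_x$ of degree
zero, possibly infinite in number. Modules are left modules with
$M=\bigoplus_x\Id_xM$.
\item Shifts are given by $M(a)_n=M_{a+n}$, and $A_+=\bigoplus_{n>0}A_n$.
\item $\pd$ denotes projective dimension, and $\cd_RG=\pd_{RG}R$ for a group $G$.
\end{itemize}

\section{Koszulity over an Arbitrary Base}\label{sec: main}

This section proves the main theorem in two steps. We first express the Tor groups
of the degree zero part as homology groups of factorization spaces. We then
determine what must be added to the vanishing of these groups to obtain a linear
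resolution.

\subsection{Filtered categories preliminaries}

\begin{df}
A \newterm{filtered category} is a category $\cC$ with a length function
$l:\Mor(\cC)\to\mathbb N\cup\{\infty\}$ such that $l(\Id_x)=0$ and
$l(gf)\ge l(g)+l(f)$. It is \newterm{graded} if $l$ is finite and equality always
holds. We put $\cC_n=l^{-1}(n)$.
\end{df}

The spans of the sets $\{p:l(p)\ge n\}$ form a multiplicative filtration of the
category algebra $R\cC$. Denote the associated graded ring by $\gr R\cC$. Its part
of degree $n$ has basis $\cC_n$, and
\[
g\cdot f=\begin{cases}
gf&\text{if $g,f$ are composable and } l(gf)=l(g)+l(f),\\
0&\text{otherwise.}\end{cases}
\]
If $\cC$ is graded, then $\gr R\cC=R\cC$.

\begin{ex}\label{ex: adic}
Let $I$ be an ideal containing no identity. Let $I^n$ be the set of composites of
$n$ elements of $I$, with $I^0=\Mor(\cC)$. Then $l(p)=\sup\{n:p\in I^n\}$ is a
length function, and $\gr R\cC=\bigoplus_n RI^n/RI^{n+1}$.
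\end{ex}

\begin{ex}
Let $I$ be an ideal containing no identity in a graded category. If we change the
length to $\infty$ on $I$, then $\gr R\cC=R\cC/RI$. In this way we also cover
monomial quotients, such as those studied in \cite{HRW}.
\end{ex}

\subsection{Factorization spaces}

\begin{df}
Let $p$ be a morphism of positive length in a filtered category. The objects of the
category $\cF(p)$ are the pairs $(g,f)$ with $gf=p$ and $l(g),l(f)>0$. An arrow
$(g,f)\to(g',f')$ is a morphism $u$ of $\cC$ with $g'=gu$ and $f=uf'$. The
\newterm{factorization space} $X(p)$ is the realization of the nerve of $\cF(p)$.
\end{df}

An $m$-simplex of this nerve is a sequence $(f_0,\dots,f_{m+1})$ with
\[
f_0\cdots f_{m+1}=p,\qquad l(f_0)>0,\qquad l(f_{m+1})>0 .
\]
Its $i$th vertex is $(f_0\cdots f_i,\,f_{i+1}\cdots f_{m+1})$. The face
$\partial_i$ composes $f_i$ with $f_{i+1}$, and degeneracies insert identities.
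Note that the inner entries may have length zero.

\begin{df}
The \newterm{weight} of a simplex $(f_0,\dots,f_{m+1})$ is $\sum_il(f_i)$. Faces
and degeneracies do not lower the weight, so the simplices of weight at least $n$
form a simplicial subset. Its realization is denoted by $X^n(p)$.
\end{df}

Every weight is at most $l(p)$. If $\cC$ is graded, every weight equals $l(p)$, so
that $X^n(p)=X(p)$ for $n\le l(p)$.

We regard the one-term sequence $(p)$ as a $(-1)$-simplex of weight $l(p)$. Let
$C^n(p)$ be the unnormalized chain complex on all simplices of weight at least $n$,
including this one. It is the augmented chain complex of $X^n(p)$ if $n\le l(p)$,
and it is zero if $n>l(p)$.

\subsection{Topological description of Tor groups}

\begin{prop}\label{prop: Tor}
Let $\cC$ be a filtered category and $A=\gr R\cC$. For $n\ge1$,
\begin{align*}
\Tor^A_i(A_0,A_0)_n&\cong\bigoplus_{l(p)\ge n}H_{i-2}\big(C^n(p)/C^{n+1}(p)\big)\\
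&=\bigoplus_{l(p)=n}\tH_{i-2}(X^n(p))\ \oplus
\bigoplus_{l(p)>n}H_{i-2}\big(X^n(p),X^{n+1}(p)\big).
\end{align*}
\end{prop}

\begin{proof}
Unadorned tensor products are over $\bigoplus_xR\,\Id_x$. The bar resolution $Q$ of
the module $A_+$ has terms $Q_m=A\otimes A^{\otimes m}\otimes A_+$ for $m\ge0$.
These are direct sums of shifts of the modules $A\,\Id_x$, so they are projective.
Let $\widetilde Q$ be the acyclic complex obtained by placing $A_+$ in homological
degree $-1$. It has a subcomplex $D$ with
\[
D_{-1}=A_+,\qquad D_m=A_+\otimes A^{\otimes m}\otimes A_+\quad(m\ge0),
\]
and $\widetilde Q/D=A_0\otimes_AQ$. Using also $0\to A_+\to A\to A_0\to0$, we get
for $n\ge1$
\[
\Tor_i^A(A_0,A_0)_n\cong\Tor_{i-1}^A(A_0,A_+)_n\cong H_{i-2}(D)_n .
\]
In internal degree $n$, a basis of $D_m$ is given by the composable sequences
$(f_0,\dots,f_{m+1})$ of weight $n$ whose outer entries have positive length. By
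the multiplication rule of $A$, the $j$th term of the differential is
$(-1)^j\partial_j$ if this face has weight $n$, and is zero if it has larger
weight. The differential preserves the composite $p=f_0\cdots f_{m+1}$ taken in
$\cC$. Hence the degree $n$ part of $D$ is $\bigoplus_pC^n(p)/C^{n+1}(p)$.
\end{proof}

\subsection{Koszul rings with arbitrary degree zero part}

\begin{df}
A graded ring $A=\bigoplus_{n\ge0}A_n$ is \newterm{Koszul} if $A_0=A/A_+$ has a
graded projective resolution $P^\bullet$ with $P^i$ generated in degree $i$.
\end{df}

We use two elementary facts. First, the graded projective modules generated in
degree $i$ are exactly the modules $A\otimes_{A_0}V$, where $V$ is a projective
$A_0$-module placed in degree $i$. Indeed, both are the summands of direct sums of
the modules $A\,\Id_x(-i)$. Second, if $V$ is a projective $A_0$-module, then
$A_m\otimes_{A_0}V$ is a summand of a direct sum of copies of $A_m$, so
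\begin{equation}\label{eq: pd}
\pd_{A_0}(A_m\otimes_{A_0}V)\le\pd_{A_0}A_m .
\end{equation}

\begin{prop}\label{prop: algebraic}
A graded ring $A$ is Koszul if and only if, for all $n\ge1$,
\begin{enumerate}
\item[(a)] $\Tor^A_i(A_0,A_0)_n=0$ for $i<n$, and
\item[(b)] $\pd_{A_0}A_n\le n-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $P^i=A\otimes_{A_0}V_i$ is a linear resolution of $A_0$. Then
$A_0\otimes_AP^i=V_i$ lies in degree $i$, which gives (a). We have $V_0\cong A_0$,
and the part of the resolution of degree $n\ge1$ is an exact sequence
\begin{equation}\label{eq: strand}
0\to V_n\to A_1\otimes_{A_0}V_{n-1}\to\cdots\to A_{n-1}\otimes_{A_0}V_1\to A_n\to0 .
\end{equation}
It follows that
\[
\pd_{A_0}A_n\le\max_{1\le i\le n}
\big(i-1+\pd_{A_0}(A_{n-i}\otimes_{A_0}V_i)\big).
\]
The term $i=n$ is at most $n-1$. By \eqref{eq: pd} and induction on $n$, the other
terms are at most $n-2$. This proves (b).

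Conversely, assume (a) and (b). We construct projective $A_0$-modules $V_i$ of
degree $i$, and differentials between the modules $P^i=A\otimes_{A_0}V_i$, so that
for every $n$ the complex
\[
0\to P^n\to\cdots\to P^0\to A_0\to0
\]
is exact in internal degrees at most $n$. For $n=0$ take $P^0=A$.

Let $n\ge1$ and let $K$ be the complex already constructed for $n-1$, with $A_0$ in
homological degree $-1$. We claim that
\begin{equation}\label{eq: claim}
H_i(K)_n\cong H_i(A_0\otimes^{L}_AK)_n\cong\Tor^A_{i+1}(A_0,A_0)_n .
\end{equation}
A module $N$ concentrated in degrees $\ge n$ has a projective resolution $Q$
concentrated in degrees $\ge n$, and $A_+Q$ vanishes in degree $n$. So
$\Tor_s^A(A_0,N)_n$ is $N_n$ for $s=0$ and is zero for $s>0$. This applies to each
$N=H_i(K)$, so the spectral sequence
\[
\Tor_s^A(A_0,H_i(K))\Rightarrow H_{s+i}(A_0\otimes_A^{L}K)
\]
gives the first isomorphism. The second holds because $A_0\otimes_AP^i=V_i$
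vanishes in degree $n$ for $i\le n-1$.

By \eqref{eq: claim} and (a), $H_i(K)_n=0$ for $i<n-1$. Set $V_n=H_{n-1}(K)_n$, a
submodule of $P^{n-1}_n$. Then \eqref{eq: strand} is exact. Break it into short
exact sequences
\[
0\to Z_i\to A_{n-i}\otimes_{A_0}V_i\to Z_{i-1}\to0\qquad(1\le i\le n-1),
\]
with $Z_0=A_n$ and $Z_{n-1}=V_n$. By (b) and \eqref{eq: pd}, we have
$\pd Z_0\le n-1$ and
\[
\pd Z_i\le\max(n-i-1,\ \pd Z_{i-1}-1).
\]
Hence $\pd Z_i\le n-i-1$ for all $i$, and $V_n$ is projective. The inclusion of
$V_n$ extends to a map $P^n=A\otimes_{A_0}V_n\to P^{n-1}$. Its composite with the
next differential vanishes on generators, and the extended complex is exact in
degrees at most $n$. This completes the induction. Since $P^i$ vanishes in degrees
less than $i$, the union of these complexes is a linear resolution of $A_0$.
\end{proof}

\subsection{Topological interpretation of Koszulity}

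It remains to interpret condition (b).

\begin{lemma}\label{lem: dimension}
Let $\cC$ be a filtered category, $A=\gr R\cC$, and $n\ge1$.
\begin{enumerate}
\item If $\cC$ is graded, then
$\Ext^i_{A_0}(A_n,M)\cong H^i(\mathcal E_n;M\circ h)$ for every $A_0$-module $M$.
\item If every morphism of length zero is an isomorphism, then
$\pd_{A_0}A_n=\sup\{\cd_RG_p:p\in\cC_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modules over $A_0=R\cC_0$ are functors on $\cC_0$. Apply $\Hom_{A_0}(-,M)$ to
the bar resolution of the $A_0$-module $A_n$. The $m$th term of the result is the
product of the modules $M(h(u_1))$ over all composable sequences
$(u_1,\dots,u_m,p)$ with $u_j\in\cC_0$ and $p\in\cC_n$. These sequences are the
$m$-simplices of the nerve of $\mathcal E_n$, and we obtain the standard cochain
complex of $\mathcal E_n$ with coefficients in $M\circ h$.

(2) An isomorphism $u$ has length zero, since $0\ge l(u)+l(u^{-1})$. Moreover
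$l(p)\le l(up)\le l(u^{-1}up)=l(p)$. Thus $\cC_0$ is a groupoid which permutes
$\cC_n$, and $A_n$ is the direct sum of the modules spanned by the orbits. The
orbit of $p$ is supported on the component of $\cC_0$ containing $h(p)$. This
component is equivalent to $G=\Aut(h(p))$, and the orbit corresponds to $R[G/G_p]$.
Now $\Ext^i_{RG}(R[G/G_p],M)=H^i(G_p;M)$, and every $RG_p$-module is a summand of
the restriction of the module it induces. So $\pd_{RG}R[G/G_p]=\cd_RG_p$.
\end{proof}

We can now prove the general criterion.

\begin{thm}\label{thm: main}
Let $\cC$ be any filtered category. Then $A=\gr R\cC$ is Koszul if and only if the
following hold for all $n\ge1$.
\begin{enumerate}
\item For all $i<n-2$,
\begin{align*}
\tH_i(X^n(p))&=0&&\text{whenever } n\le l(p)<\infty,\\
H_i(X^n(p),X^{n+1}(p))&=0&&\text{whenever } l(p)=\infty .
\end{align*}
\item $\pd_{A_0}A_n\le n-1$.
\end{enumerate}
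\end{thm}

\begin{proof}
By Propositions~\ref{prop: Tor} and~\ref{prop: algebraic}, it suffices to show for
each $p$ that (1) holds for all $n$ if and only if
\begin{equation}\label{eq: relative}
H_i(C^n/C^{n+1})=0\quad\text{for all $n\ge1$ and } i<n-2,
\end{equation}
where $C^n=C^n(p)$. If $l(p)=\infty$, these are the same statement. If
$l(p)<\infty$, then (1) says that $H_i(C^n)=0$ for all $n\ge1$ and $i<n-2$, because
$C^n=0$ for $n>l(p)$. Consider the exact sequence
\[
H_i(C^{n+1})\to H_i(C^n)\to H_i(C^n/C^{n+1})\to H_{i-1}(C^{n+1}).
\]
Its last three terms show that (1) implies \eqref{eq: relative}. Its first three
terms give the converse, by descending induction on $n$ starting at $l(p)+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: intro graded}, \ref{thm: intro groupoid}
and~\ref{thm: intro ungraded}]
In a graded category all lengths are finite, and $X^n(p)=X(p)$ for $n\le l(p)$. So
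condition (1) of Theorem~\ref{thm: main} reduces to the case $n=l(p)$.
Theorems~\ref{thm: intro graded} and~\ref{thm: intro groupoid} now follow from the
two parts of Lemma~\ref{lem: dimension}. If $A_0$ is semisimple, every $A_0$-module
is projective and condition (2) holds. For Theorem~\ref{thm: intro ungraded}, use
the length function of Example~\ref{ex: adic} and Lemma~\ref{lem: dimension}(2).
\end{proof}

\section{Categories with Automorphisms}\label{sec: automorphisms}

Here we relate Theorem~\ref{thm: main} to the earlier criteria. Under a flatness
hypothesis, $X(p)$ may be replaced by a finite dimensional complex, and this
recovers the theorem of \cite{FL}. The examples then show what goes wrong without
flatness.

\subsection{The coarse factorization space}

\begin{df}
Let $\cC$ be graded and $l(p)>0$. Let $\cC(p)_m$ be the set of factorizations
$(f_0,\dots,f_{m+1})$ of $p$ with all $l(f_i)>0$, modulo the equivalence relation
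generated by
\[
(\dots,fu,g,\dots)\sim(\dots,f,ug,\dots)\qquad(u\in\cC_0).
\]
Composition of adjacent entries makes this a semi-simplicial set. Its realization
$B\cC(p)$ is the \newterm{coarse factorization space}.
\end{df}

This space has dimension at most $l(p)-2$. For an indiscretely based category it is
the factorization space of \cite{FL}. As in that paper, call $\cC$
\newterm{locally bouquet} if the reduced cohomology of each $B\cC(p)$ vanishes
below its dimension.

\begin{prop}\label{prop: coarse}
Let $\cC$ be graded, and suppose that $R\cC$ is flat as a left or as a right
$R\cC_0$-module. Then for all $n\ge1$ and all $i$,
\[
\bigoplus_{l(p)=n}\tH_i(X(p))\cong\bigoplus_{l(p)=n}\tH_i(B\cC(p)).
\]
\end{prop}

\begin{proof}
Let $A=R\cC$. By symmetry assume that $A$ is left flat. Then the tensor powers
$W_j$ of $A_+$ over $A_0$ are left flat. So the normalized bar resolution
$A\otimes_{A_0}W_\bullet$ is a flat resolution of $A_0$, and $W_\bullet$ computes
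$\Tor^A(A_0,A_0)$. A basis of $W_j$ is given by the composable sequences of $j$
morphisms of positive length, modulo $\sim$. Sorting these by their composite
identifies the degree $n$ part of $W_{\bullet+2}$, up to sign, with the sum of the
augmented chain complexes of the $B\cC(p)$ with $l(p)=n$. Now apply
Proposition~\ref{prop: Tor}.
\end{proof}

\begin{cor}\label{cor: semisimple}
Let $\cC$ be a graded category with $k\cC_0$ semisimple. Then $k\cC$ is Koszul if
and only if $\cC$ is locally bouquet and every morphism of positive length is a
composite of morphisms of length one.
\end{cor}

\begin{proof}
By Theorem~\ref{thm: intro graded} and Proposition~\ref{prop: coarse}, $k\cC$ is
Koszul if and only if $\tH_i(B\cC(p);k)=0$ for all $p$ and all $i<l(p)-2$. For
$i=-1$ this says that every morphism of length at least two factors into morphisms
of positive length. That is equivalent to the condition on composites, and it gives
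$\dim B\cC(p)=l(p)-2$. Over a field, homology and cohomology vanish together.
\end{proof}

\begin{rmk}
For indiscretely based categories this is \cite[Theorem 1.1]{FL}. The condition on
composites does not appear in that statement and should be understood as part of
it. For instance, the monoid generated by one element $x$ of length two is locally
bouquet, but $k[x]$ is not Koszul with this grading.
\end{rmk}

\begin{cor}\label{cor: finite}
Let $\cC$ be graded, with $\cC_0$ a groupoid and all stabilizers $G_p$ finite. Then
$R\cC$ is Koszul if and only if, for all $p$ of positive length, $|G_p|$ is
invertible in $R$ and $\tH_i(B\cC(p))=0$ for $i<l(p)-2$.
\end{cor}

\begin{proof}
If $|G_p|$ is invertible, then $\cd_RG_p=0$. Otherwise $G_p$ contains $\mathbb Z/q$
for a prime $q$ which is not invertible. Since $H^i(\mathbb Z/q;R/qR)\ne0$ for all
$i$, we then have $\cd_RG_p=\infty$. So the bound in
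Theorem~\ref{thm: intro groupoid} holds exactly when all $|G_p|$ are invertible. In
that case $R\cC$ is left projective over $R\cC_0$ by Lemma~\ref{lem: dimension},
and Proposition~\ref{prop: coarse} applies.
\end{proof}

For finite categories over a field, the necessity of the condition on $|G_p|$ also
follows from \cite{Li}.

\subsection{Sharpness of the criterion}

\begin{ex}\label{ex: FI}
Let $\FI$ be the category of the sets $\{1,\dots,n\}$, $n\ge0$, and injections,
graded by the difference of cardinalities. Then $\cF(p)$ is equivalent to the
proper part of a Boolean lattice of rank $l(p)$, so $X(p)\simeq S^{l(p)-2}$. The
stabilizer $G_p$ is the symmetric group on $l(p)$ letters. Hence $R\FI$ is Koszul
if and only if $R$ is a $\mathbb Q$-algebra. (Over fields of characteristic zero,
Koszulity is known \cite{GL}.) The opposite category has the same factorization
spaces and trivial stabilizers, so $R\FI^{op}$ is Koszul for every $R$. Thus
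condition (2) of Theorem~\ref{thm: intro graded} cannot be read off from the spaces
$X(p)$.
\end{ex}

\begin{ex}\label{ex: braid}
Let $\Br_n$ be the braid group on $n$ strands. Let $\mathcal B$ have objects
$0,1,2,\dots$ and morphisms
\[
\Hom(a,b)=\Br_b/\Br_{b-a}\qquad(a\le b),
\]
of length $b-a$, where $\Br_{b-a}$ braids the last $b-a$ strands. The composite of
$[f]:a\to b$ and $[g]:b\to c$ is $[gf]$, where $f$ acts on the first $b$ strands.
If $l(p)=n\ge1$, then $G_p\cong\Br_n$. This group has a classifying space of
dimension $n-1$, and the full twists on the first $2,3,\dots,n$ strands generate a
copy of $\mathbb Z^{n-1}$. Hence
\[
\cd_RG_p=l(p)-1 .
\]

The group $\Aut(a)=\Br_a$ acts freely on $\Hom(a,b)$. So $R\mathcal B$ is right
flat over $R\mathcal B_0$, and we may use the coarse spaces. Up to an automorphism
of its head, $p$ is $[1]:a\to a+n$. The classes of composable sequences from $a$ to
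$a+n$ with successive lengths $n_1,\dots,n_s$ form the set
$\Br_{a+n}/(\Br_{n_1}\times\dots\times\Br_{n_s})$, and composition is the
projection to $\Br_{a+n}/\Br_n$. Thus the simplices of $B\mathcal B(p)$ are the
cosets of the proper standard parabolic subgroups
$\Br_{n_1}\times\dots\times\Br_{n_s}$ in $\Br_n$. For $n\ge2$, Deligne \cite{De}
proved that this complex is homotopy equivalent to a wedge of $(n-2)$-spheres; see
also \cite[Proposition 4.11]{He}. Therefore $R\mathcal B$ is Koszul for every $R$,
and the bound on $\cd_RG_p$ cannot be lowered for any length.
\end{ex}

\begin{ex}\label{ex: coarse fails}
Let $\mathcal D$ be the category with objects $1,2,3$ freely generated by arrows
$b:1\to2$ and $c:2\to3$ and an automorphism $t$ of $2$. Form $\cC$ by adjoining an
initial object $0$ and a terminal object $4$, and give each morphism $i\to j$ the
length $j-i$. The only nontrivial stabilizer is $G_{0\to2}=\mathbb Z$, so
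$\cd_RG_p\le l(p)-1$ whenever $l(p)>0$.

If $l(p)=2$, then $B\cC(p)$ is nonempty. If $l(p)\ge3$, then $B\cC(p)$ has exactly
one vertex passing through the object $2$, and each simplex avoiding $2$ has
exactly one refinement through $2$. So $B\cC(p)$ is a cone. Hence
$\tH_i(B\cC(p))=0$ for all $p$ and all $i<l(p)-2$.

On the other hand, for $p:0\to4$ we have $\cF(p)\cong\mathcal D^{op}$. The functor
sending $t$ to $1$ and $b,c$ to $0$ retracts $\mathcal D$ onto
$\Aut(2)=\mathbb Z$. So $H_1(X(p))\ne0$, and $R\cC$ is not Koszul. Thus the coarse
spaces give the wrong answer in general. This example also shows that (2) does not
imply (1) in Theorem~\ref{thm: intro graded}.
\end{ex}

\subsection{Categories without a grading}

\begin{ex}\label{ex: RS}
Let $\cC$ be a finite poset or a pointed affine semigroup, filtered as in
Theorem~\ref{thm: intro ungraded}. The stabilizers are trivial, and $X(p)$ is the
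order complex of an open interval. A chain has weight at least $n$ exactly when it
lies in a face of dimension at least $n-2$. So the $X^n(p)$ are the sequential
layers of \cite{RS}, and our criterion says that all open intervals are
sequentially acyclic. Over a field this is the criterion of Reiner and Stamate, who
show that it is equivalent to all open intervals being sequentially
Cohen--Macaulay \cite[Corollary 1.19]{RS}.
\end{ex}

\begin{ex}
Let $G$ be a finite group with subgroup lattice $L(G)$. Let $\mathcal O_G$ be the
category of the $G$-sets $G/H$, filtered as in Theorem~\ref{thm: intro ungraded}.
All its morphisms are surjective, so the stabilizers $G_p$ are trivial. Up to
isomorphism $p$ is a projection $G/H\to G/K$, and $l(p)$ is the maximal length of a
chain from $H$ to $K$. Sending $(g,f)$ to the stabilizer in $G$ of the point $f(H)$
defines a functor $\cF(p)\to(H,K)^{op}$. It preserves weights, is fully faithful,
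and is surjective on objects. Its nerve is therefore a trivial Kan fibration, and
remains one over each sequential layer.

By Example~\ref{ex: RS}, $\gr k\mathcal O_G$ is Koszul if and only if the open
intervals of $L(G)$ are sequentially Cohen--Macaulay over $k$. By a theorem of
Shareshian \cite{Sh}, in the form given in \cite[\S7]{RS}, this holds for all
fields exactly when $G$ is solvable. Hence $G$ is solvable if and only if
$\gr k\mathcal O_G$ is Koszul for every field $k$.
\end{ex}

\section{Applications to Affine Semigroup Rings}\label{sec: toric}

A standard graded affine semigroup $\Lambda$ is a graded category with one object,
and $X(\lambda)$ is the order complex of the open interval $(1,\lambda)$ under
divisibility. To prove Theorem~\ref{thm: intro toric}, we place a given simplicial
complex inside one interval while keeping control of the homology of all the
others.

\subsection{The semigroup of a simplicial complex}

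Let $\Delta$ be a pure simplicial complex on $[r]=\{1,\dots,r\}$, other than the
full simplex. Recall that $\Delta$ is \newterm{Cohen--Macaulay} over $k$ if
$\tH_i(\link\rho;k)=0$ for all faces $\rho$ and all $i<\dim\link\rho$. Put
\[
d=r-1-\dim\Delta\ge1,\qquad e=2d-1 .
\]
Let $S=k[x_1,\dots,x_r]$ and $\mathfrak m=S_+$, and write
$x^\sigma=\prod_{i\in\sigma}x_i$. Let $J\subset S$ be the ideal generated by the
monomials $x^{[r]\setminus F}$, of degree $d$, where $F$ runs over the facets of
$\Delta$. Thus $x^{[r]\setminus\sigma}\in J$ if and only if $\sigma\in\Delta$. By
the theorem of Eagon and Reiner \cite[Theorem 3]{ER}, $J$ has a linear resolution
if and only if $\Delta$ is Cohen--Macaulay over $k$.

\begin{df}
Let $\Lambda_\Delta$ be the monoid of monomials in $x_1,\dots,x_r,t$ generated by
\begin{itemize}
\item the variables $x_1,\dots,x_r$,
\item the monomials $x^{[r]\setminus F}t$, for $F$ a facet of $\Delta$,
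\item the monomials $vt^2$, for $v\in S$ any monomial of degree $e$.
\end{itemize}
We grade it by $l(vt^j)=\deg v-(d-1)j$, so that each generator has length one.
\end{df}

\begin{lemma}\label{lem: retract}
For $\rho\in\Delta$, let $\lambda=x^{[r]\setminus\rho}t$. Then
$l(\lambda)=\dim\link\rho+2$, and $|\link\rho|$ is a retract of $X(\lambda)$.
\end{lemma}

\begin{proof}
We have $l(\lambda)=r-|\rho|-d+1=\dim\Delta-|\rho|+2$, which gives the first claim
since $\Delta$ is pure. In a factorization of $\lambda$, exactly one factor
involves $t$. So the elements of $(1,\lambda)$ are $x^\sigma$ and
$\lambda/x^\sigma$, where $\sigma$ is a nonempty face of $\link\rho$. Label both by
$\sigma$. Comparable elements of the same kind have nested labels. Also,
$x^\sigma$ divides $\lambda/x^\tau$ in $\Lambda_\Delta$ exactly when
$\sigma\cap\tau=\emptyset$ and $\sigma\cup\tau\in\link\rho$. Hence the labels of
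any chain lie in a common face. Sending each element to the barycenter of its label
therefore extends linearly to a map $X(\lambda)\to|\link\rho|$. The elements
$x^\sigma$ span the barycentric subdivision of $\link\rho$, and on this subcomplex
the map is a homeomorphism.
\end{proof}

\subsection{Linear modules over the even part}

For a graded $S$-module $N$, define
\[
\Phi(N)=\bigoplus_{a,j\ge0}N_{a+ej},
\]
with the summand indexed by $(a,j)$ in degree $a+j$. Then $T=\Phi(S)$ is a
commutative graded ring with $T_0=k$, and $\Phi$ is an exact functor to graded
$T$-modules. The summands with $a\ge1$ form a submodule. Denoting the quotient by
$\Psi(N)=\bigoplus_{j\ge0}N_{ej}$, we get an exact sequence
\begin{equation}\label{eq: PhiPsi}
0\to\Phi(N(1))(-1)\to\Phi(N)\to\Psi(N)\to0 .
\end{equation}

Call a finitely generated graded module over $S$ or $T$ \newterm{linear} if it has
a free resolution whose $i$th term is generated in degree $i$. The next proof is in
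the spirit of the Koszul filtrations of \cite{CTV}.

\begin{lemma}\label{lem: linear}
If $N$ is a linear $S$-module, then $\Phi(N)$ and $\Psi(N)$ are linear $T$-modules.
\end{lemma}

\begin{proof}
For $c\ge0$ put $N^{[c]}=N(c)_{\ge0}$. The functors $\Phi$ and $\Psi$ take the same
values on $N(c)$ and on $N^{[c]}$. The module $N^{[c]}$ is linear. For $c=1$ this
follows from the sequence $0\to N^{[1]}(-1)\to N\to N_0\to0$ and the linearity of
$k$ over $S$, and the general case follows by iteration.

Let $\tau_i(-)$ be the supremum of the degrees in which $\Tor_i^T(k,-)$ is nonzero.
Our modules live in nonnegative degrees and are finite dimensional in each degree.
So it suffices to prove that $\tau_i(\Phi(N))\le i$ and $\tau_i(\Psi(N))\le i$. We
do this by induction on $i$, for all linear $N$ at once. Choose an exact sequence
\[
0\to N'(-1)\to F\to N\to0
\]
with $F$ free on generators of degree zero and $N'$ linear. The $T$-module
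$\Phi(F)$ is free on generators of degree zero and surjects onto $\Phi(N)$ and
$\Psi(N)$. This settles $i=0$.

Let $i\ge1$. We have
$\Psi(N'(-1))=\bigoplus_{j\ge1}N'_{ej-1}=\Psi(N'^{[e-1]})(-1)$. So
\eqref{eq: PhiPsi} for $N'(-1)$ reads
\[
0\to\Phi(N')(-1)\to\Phi(N'(-1))\to\Psi(N'^{[e-1]})(-1)\to0 .
\]
By the exactness of $\Phi$ and the induction hypothesis,
\[
\tau_i(\Phi(N))\le\tau_{i-1}(\Phi(N'(-1)))\le i .
\]
Finally, \eqref{eq: PhiPsi} for $N$ gives
\[
\tau_i(\Psi(N))\le\max\big(\tau_i(\Phi(N)),\ \tau_{i-1}(\Phi(N^{[1]}))+1\big)\le i .
\qedhere
\]
\end{proof}

\subsection{Koszulity versus Cohen--Macaulayness}

\begin{thm}\label{thm: toric}
The ring $k\Lambda_\Delta$ is Koszul if and only if $\Delta$ is Cohen--Macaulay
over $k$.
\end{thm}

\begin{proof}
Suppose that $k\Lambda_\Delta$ is Koszul. By Theorem~\ref{thm: intro graded},
$\tH_i(X(\lambda);k)=0$ for $i<l(\lambda)-2$. By Lemma~\ref{lem: retract}, $\Delta$
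is Cohen--Macaulay over $k$.

Conversely, suppose that $\Delta$ is Cohen--Macaulay over $k$, and let
$A=k\Lambda_\Delta$. Since $J^2\subseteq\mathfrak m^e$,
\[
A=\bigoplus_{j\ge0}\mathfrak m^{ej}t^{2j}\ \oplus\
\bigoplus_{j\ge0}J\mathfrak m^{ej}t^{2j+1}.
\]
The monomials in $S_{a+ej}t^{2j}$ have length $a+j$, so the first summand is the
ring $T$. The monomials in $J_{d+a+ej}t^{2j+1}$ have length $a+j+1$, and
$J\mathfrak m^{ej}=J_{\ge d+ej}$. So the second summand is the $T$-module
$L=\Phi(J(d))(-1)$. The $S$-modules $k$ and $J(d)$ are linear, and $\Phi(k)=k$. By
Lemma~\ref{lem: linear}, $k$ and $L(1)$ are linear $T$-modules.

We compute $\Tor^A(k,k)$ with the reduced bar complex, whose $i$th term is the
$i$th tensor power of $A_+=T_+\oplus L$ over $k$. Since $L\cdot L\subseteq T_+$,
the differential does not increase the number $s$ of tensor factors from $L$.
Filter the complex by $s$. This filtration is finite in each internal degree. In
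the $s$th graded piece the products of two elements of $L$ are dropped. What
remains is, up to signs, the iterated bar construction which computes
\[
k\otimes_T^{\mathbf L}
\underbrace{L\otimes_T^{\mathbf L}\cdots\otimes_T^{\mathbf L}L}_{s}
\otimes_T^{\mathbf L}k ,
\]
with homological degrees raised by $s$. Replace each $L$ and the last $k$ by its
minimal free resolution. This shows that the $m$th homology of the derived tensor
product lies in internal degree $m+s$. So the homology of every graded piece is
concentrated where the homological and internal degrees agree. The same then holds
for $\Tor^A(k,k)$, and $A$ is Koszul.
\end{proof}

\begin{rmk}
The ring $T\oplus L$ is similar to the quadratic quotients of Rees algebras studied
in \cite{BDS}. The last step of the proof degenerates it to the trivial extension
$T\ltimes L$, whose Poincar\'e series was computed by Gulliksen \cite{Gu}.
\end{rmk}

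\begin{proof}[Proof of Theorem~\ref{thm: intro toric}]
A triangulation of a closed connected $3$-manifold is Cohen--Macaulay over $k$
exactly when $H_1$ and $H_2$ vanish over $k$, since the links of nonempty faces are
spheres. For the first statement, let $m$ be the product of the primes in $\Pi$ and
let $\Delta$ triangulate the lens space $L(m,1)$, which is $S^3$ if $m=1$. Then
$\Delta$ is Cohen--Macaulay over $k$ if and only if
$\operatorname{char}k\notin\Pi$, and Theorem~\ref{thm: toric} applies.

For the second statement, let $\Delta$ triangulate the Poincar\'e homology sphere.
Then $k\Lambda_\Delta$ is Koszul for every $k$. By Lemma~\ref{lem: retract} with
$\rho=\emptyset$, the order complex of the interval $(1,x_1\cdots x_rt)$ retracts
onto $|\Delta|$. Its fundamental group therefore contains a group of order $120$.
The fundamental group of a wedge of spheres is free, and a shellable complex is
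homotopy equivalent to a wedge of spheres.
\end{proof}

\begin{ex}
Let $\Delta$ be the triangulation of $\mathbb{RP}^2$ with six vertices and ten
facets. Then $d=3$ and $e=5$, and $\Lambda_\Delta\subset\mathbb N^7$ has
$6+10+252=268$ generators. The toric ring $k\Lambda_\Delta$ is Koszul if and only
if $\operatorname{char}k\ne2$.
\end{ex}

\begin{rmk}
For $d\ge2$ the semigroup $\Lambda_\Delta$ is not normal, since it contains the
square of $x_1^dt$ but not $x_1^dt$ itself. We do not know whether
Theorem~\ref{thm: intro toric} holds for normal affine semigroups.
\end{rmk}

\begin{thebibliography}{HRW}

\bibitem[BDS]{BDS} V.~Barucci, M.~D'Anna and F.~Strazzanti, \emph{A family of
quotients of the Rees algebra}, Comm. Algebra 43 (2015), 130--142.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality
patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

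\bibitem[CTV]{CTV} A.~Conca, N.~V.~Trung and G.~Valla, \emph{Koszul property for
points in projective spaces}, Math. Scand. 89 (2001), 201--216.

\bibitem[De]{De} P.~Deligne, \emph{Les immeubles des groupes de tresses
g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem[ER]{ER} J.~A.~Eagon and V.~Reiner, \emph{Resolutions of Stanley--Reisner
rings and Alexander duality}, J. Pure Appl. Algebra 130 (1998), 265--275.

\bibitem[FH]{FH} D.~Favero and J.~Huang, \emph{Homotopy path algebras},
arXiv:2205.03730.

\bibitem[FL]{FL} D.~Favero and P.~Layeghi, \emph{Topological Koszulity for category
algebras}, arXiv:2412.18206.

\bibitem[GKR]{GKR} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular
$E_k$-algebras}, arXiv:1805.07184.

\bibitem[GL]{GL} W.~L.~Gan and L.~Li, \emph{Koszulity of directed categories in
representation stability theory}, J. Algebra 501 (2018), 88--110.

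\bibitem[Gu]{Gu} T.~H.~Gulliksen, \emph{Massey operations and the Poincar\'e series
of certain local rings}, J. Algebra 22 (1972), 223--232.

\bibitem[He]{He} R.~Hepworth, \emph{On the edge of the stable range},
arXiv:1608.08834.

\bibitem[HRW]{HRW} J.~Herzog, V.~Reiner and V.~Welker, \emph{The Koszul property in
affine semigroup rings}, Pacific J. Math. 186 (1998), 39--65.

\bibitem[LS]{LS} O.~A.~Laudal and A.~Sletsj{\o}e, \emph{Betti numbers of monoid
algebras. Applications to $2$-dimensional torus embeddings}, Math. Scand. 56
(1985), 145--162.

\bibitem[Li]{Li} L.~Li, \emph{A generalized Koszul theory and its application},
Trans. Amer. Math. Soc. 366 (2014), 931--977; arXiv:1109.5760.

\bibitem[PRS]{PRS} I.~Peeva, V.~Reiner and B.~Sturmfels, \emph{How to shell a
monoid}, Math. Ann. 310 (1998), 379--393.

\bibitem[Po]{Po} P.~Polo, \emph{On Cohen--Macaulay posets, Koszul algebras and
certain modules associated to Schubert varieties}, Bull. London Math. Soc. 27
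(1995), 425--434.

\bibitem[RS]{RS} V.~Reiner and D.~I.~Stamate, \emph{Koszul incidence algebras,
affine semigroups, and Stanley--Reisner ideals}, Adv. Math. 224 (2010), 2312--2345;
arXiv:0904.1683.

\bibitem[Sh]{Sh} J.~Shareshian, \emph{On the shellability of the order complex of
the subgroup lattice of a finite group}, Trans. Amer. Math. Soc. 353 (2001),
2689--2703.

\bibitem[Wo]{Wo} D.~Woodcock, \emph{Cohen--Macaulay complexes and Koszul rings},
J. London Math. Soc. 57 (1998), 398--410.

\end{thebibliography}
\end{document}
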